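\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Wasserstein rates for Coulomb gases]{Sharp Wasserstein rates for Random Normal Matrices and planar Coulomb gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

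\begin{abstract}
We find the order of the expected $p$-Wasserstein distance between the empirical measure of a planar Coulomb gas of $n$ points and its equilibrium measure, at every fixed temperature. This includes the eigenvalues of Random Normal Matrices. For a non-degenerate $C^2$ potential with a connected Lipschitz droplet, the order is $n^{-1/2}(q^{1/4}+q^{1/2}n^{-1/(2q)})$ with $q=\min(p,\log n)$, uniformly in $1\le p\le\infty$. For a smooth disconnected droplet it is $n^{-1/\max(p,2)}$. With no assumption on the droplet, the rate $n^{-1/2}$ persists for $p<2$, and the best possible bound for $2\le p<\infty$ is $(\log n/n)^{1/p}$.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a Random Normal Matrix repel each other, and they fill a compact set, the droplet, more evenly than independent points would. One way to measure this is the cost of transporting the eigenvalues to their limiting distribution. Garc\'ia Arias \cite{GA} proved that the expected $2$-Wasserstein distance has the smallest possible order, $n^{-1/2}$, when the potential is real-analytic and the droplet is convex.

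His proof combines heat smoothing with asymptotics for the correlation kernel. It is therefore tied to the exponent $2$, to the determinantal structure and to the shape of the droplet. In this paper we remove these three restrictions and find where the rate $n^{-1/2}$ stops being true. We work with the Coulomb gas at any inverse temperature $\beta$, the eigenvalues being the case $\beta=2$.

Our main tool is a bound on the oscillation of the electric potential of the gas, valid at all scales and up to the edge of the droplet. It comes from the maximum principle and from the effect of moving a single point. Iterating it gives sharp tails for the electric field, which is then turned into a transport plan.

Section \ref{sec:background} introduces the model. Section \ref{sec:results} states the results and compares them with the literature. The proofs are in Section \ref{sec:proofs}.

\section{Background}\label{sec:background}

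We identify $\C$ with $\mathbb R^2$, and an absolutely continuous measure with its density. The open disc of centre $w$ and radius $r$ is $B(w,r)$, and $kB$ is the disc concentric with $B$ and $k$ times as large. The potential of a compactly supported signed measure $\tau$ is
\[
U^\tau(z)=\int\log|z-w|^2\,d\tau(w),\qquad \Delta U^\tau=4\pi\tau .
\]
We fix a smooth radial probability density $\eta$ with compact support in $B(0,1)$, and put $\eta_r=r^{-2}\eta(\cdot/r)$.

\subsection{Wasserstein distance}

A transport plan between two positive measures $\mu,\nu$ of equal mass is a measure on $\C\times\C$ with marginals $\mu$ and $\nu$. For $1\le p\le\infty$, the distance $W_p(\mu,\nu)$ is the infimum, over all plans, of the $L^p$ norm of $|x-y|$. For probability measures it is nondecreasing in $p$. If $\mu,\nu$ are supported in a compact set $K$, Kantorovich duality \cite{Villani} provides a continuous function $\psi$ on $K$ with
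\begin{equation}\label{eq:dual}
W_2^2(\mu,\nu)=\int\phi\,d\mu+\int\psi\,d\nu,\qquad \phi(x)=\min_{y\in K}\big(|x-y|^2-\psi(y)\big).
\end{equation}

\subsection{Random Normal Matrices and Coulomb gases}

A \emph{potential} will be a real function $Q\in C^2(\C)$ with $\liminf_{|z|\to\infty}Q(z)/\log|z|^2>1$. For $\beta>0$ and large $n$, the Coulomb gas is the random configuration $(z_1,\dots,z_n)$ with density
\[
\frac1{Z_n}\prod_{i<j}|z_i-z_j|^{\beta}\prod_{j}e^{-\frac\beta2nQ(z_j)} .
\]
For $\beta=2$ these are the eigenvalues of the Random Normal Matrix model, and $Q=|z|^2$ then gives the Ginibre ensemble.

The empirical measure $\mu_n=\frac1n\sum\delta_{z_j}$ converges to the equilibrium measure $\sigma$, a probability measure whose compact support $S$ is the droplet. We use the following facts from \cite{HM}. The density of $\sigma$ is $\frac1{4\pi}\Delta Q\,\one_S$. For a suitable constant, $\widehat Q=U^\sigma+\text{const}$ satisfies $\widehat Q\le Q$ with equality on $S$, and this property characterizes $\sigma$. Finally, $\widehat Q\in C^{1,1}$.

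\begin{remark}\label{rem:regular}
We call a potential \emph{regular} when:
\begin{itemize}
\item[(a)] $\Delta Q>0$ on $S$;
\item[(b)] $Q>\widehat Q$ outside $S$;
\item[(c)] $S$ is a disjoint union $S_1\cup\dots\cup S_J$ of closures of connected Lipschitz domains, which may have holes.
\end{itemize}
\end{remark}

Throughout, $n\ge n_0(Q,\beta)$. The constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $Q$ and $\beta$ unless we say otherwise.

Since $\sigma$ has bounded density, $n$ discs of radius $c/\sqrt n$ carry at most half of its mass. Hence every configuration satisfies
\begin{equation}\label{eq:trivial}
W_p(\mu_n,\sigma)\ge W_1(\mu_n,\sigma)\gtrsim n^{-1/2}.
\end{equation}
For comparison, independent uniform points in a square give the order $\sqrt{\log n/n}$ \cite{AKT}.

\section{Main results}\label{sec:results}

For the Ginibre ensemble, the rate $n^{-1/2}$ is due to Prod'homme \cite{Prod} for $W_2$ and to Jalowy \cite{Jalowy} for $W_1$. Jalowy conjectured it for all finite $p$. The closest result to ours is \cite[Theorem 1]{GA}, which gives $\E W_2\lesssim n^{-1/2}$ for $\beta=2$ when $Q$ is regular and real-analytic near $S$, and $S$ is convex with analytic boundary (see Remark \ref{rem:hyp}).

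For general $\beta$, Chafa\"i, Hardy and Ma\"ida \cite{CHM} obtained the rate $\sqrt{\log n/n}$ for $W_1$. The energy estimates of Sandier and Serfaty \cite{SS} control the electric field in $L^2$ without a logarithmic loss. Huesmann and Lebl\'e \cite{HL} showed that, for stationary processes, such a control gives a finite $W_2$ cost per unit area. Bounds in $W_p$ between a hyperuniform process and its mean, under moment assumptions on the number of points, are proved in \cite{BDG}.

Our first theorem gives the order for all exponents at once.

\begin{theorem}[Connected droplet]\label{thm:connected}
Let $\beta>0$ and let $Q$ be a regular potential with connected droplet. For all $1\le p\le\infty$, with constants independent of $p$ and $n$,
\[
\E W_p(\mu_n,\sigma)\asymp\frac{q^{1/4}+q^{1/2}\,n^{-1/(2q)}}{\sqrt n},\qquad q=\min(p,\log n).
\]
In particular $\E W_p\asymp_p n^{-1/2}$ for every finite $p$, and $\E W_\infty\asymp\sqrt{\log n/n}$.
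\end{theorem}

The first term is caused by holes in the bulk and the second by points outside the droplet. The theorem contains \cite[Theorem 1]{GA} and proves Jalowy's conjecture for Ginibre matrices. For droplets with several components, the exponent $2$ is critical.

\begin{theorem}[Disconnected droplet]\label{thm:disconnected}
Let $\beta>0$ and let $Q$ be a regular potential with $J\ge2$. Assume that $Q$ is $C^\infty$ near $S$ and that $\partial S$ is $C^\infty$. Let $N_i$ be the number of points whose nearest component is $S_i$. Then
\begin{equation}\label{eq:filling}
\E\,|N_i-n\sigma(S_i)|\lesssim1,
\end{equation}
and for $1\le p<\infty$,
\[
\E W_p(\mu_n,\sigma)\asymp_p n^{-1/\max(p,2)}.
\]
\end{theorem}

For $\beta=2$ and certain droplets with ring-shaped gaps, the law of $N_i$ is described precisely in \cite{ACC,AC}. For general $\beta$, the central limit theorem of Lebl\'e and Serfaty \cite{LS} imposes compatibility conditions that exclude the statistic $N_i$. We know of no earlier proof of \eqref{eq:filling}.

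One may ask whether $\E W_2\lesssim n^{-1/2}$ holds with no hypothesis on the droplet. It does not, and the exact loss is as follows.

\begin{theorem}[Arbitrary droplet]\label{thm:general}
For every $\beta>0$ and every potential $Q$,
\[
\E W_p^p(\mu_n,\sigma)\lesssim_p
\begin{cases} n^{-p/2}, & 1\le p<2,\\[2pt] n^{-1}\log n, & 2\le p<\infty.\end{cases}
\]
Both bounds are optimal. The first matches \eqref{eq:trivial}. For the second, there is a smooth potential, equal to $|z|^2$ near its droplet $\overline{B(0,1)}$, such that for $\beta=2$ one has $W_p^p(\mu_n,\sigma)\gtrsim_p n^{-1}\log n$ with probability tending to $1$.
\end{theorem}

\begin{remark}\label{rem:hyp}
Condition (b) is not listed in \cite{GA}, but it is used there to bound the kernel away from the droplet. The example in Theorem \ref{thm:general} shows that it cannot be omitted.

Some boundary regularity is also needed in Theorem \ref{thm:connected}. Indeed, $\sigma(B(z,3W_\infty))\ge1/n$ for every $z\in S$, so an outward cusp $|y|\le x^k$ with $k>1$ forces $W_\infty\gtrsim n^{-1/(k+1)}$. We do not determine the exact order for droplets with singular boundary points, nor whether $\sqrt n\,\E W_p$ converges in Theorem \ref{thm:connected}.
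\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Microscopic coordinates and previous results}

Put $L=\sqrt n$, $b=\beta/2$, $x_j=Lz_j$, $\Sigma=LS$, $\Sigma_i=LS_i$, $\dd(x)=\dist(x,\Sigma)$, and
\[
V(x)=nQ(x/L),\qquad \zeta(x)=n(Q-\widehat Q)(x/L),\qquad m=\tfrac1{4\pi}\Delta V\,\one_\Sigma .
\]
Thus $m$ has mass $n$ and bounded density, and $V=U^m+\zeta+\text{const}$. The vector $X=(x_1,\dots,x_n)$ has density proportional to $e^{-bH}$, where
\[
H(X)=\sum_jV(x_j)-\sum_{i\ne j}\log|x_i-x_j| .
\]
The objects to be estimated are
\[
\xi=\sum_j\delta_{x_j},\qquad \nu=\xi-m,\qquad h=U^\nu,\qquad h_r=h*\eta_r,\qquad E=\tfrac1{4\pi}\nabla h .
\]
Note that $\dive E=\nu$, that $E=O(|x|^{-2})$ at infinity, and that
\begin{equation}\label{eq:scale}
W_p(\xi,m)=L\,n^{1/p}\,W_p(\mu_n,\sigma).
\end{equation}
Fix $R_0\ge2$ such that $S\subset B(0,R_0-1)$ and $Q-\widehat Q\ge c\log|z|$ for $|z|\ge R_0$. Let $D=B(0,R_0L)$, and let $\cG$ be the event that all the $x_j$ lie in $D$.

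Write $X^{j\to z}$ for the configuration in which $x_j$ is replaced by $z$, and set
\[
u_j(z)=H(X)-H(X^{j\to z})=\sum_{i\ne j}\log\frac{|z-x_i|^2}{|x_j-x_i|^2}-V(z)+V(x_j).
\]
Exchanging the variables $z$ and $x_j$ gives, for every measurable $f\ge0$,
\begin{equation}\label{eq:swap}
\E\int f(X,z)\,e^{bu_j(z)}\,dz=\E\int f(X^{j\to z},x_j)\,dz .
\end{equation}
Here $e^{u_j/2}$ is the modulus of a weighted Lagrange polynomial. This way of using these polynomials is due to Ameur \cite{Ameur18,Ameur21}; see also \cite{AR}. Since $\Delta V$ is bounded on $3D$, the sub-mean inequality and Jensen's formula give
\begin{align}
e^{bu_j(z)}&\le C\int_{B(z,1)}e^{bu_j} &&\text{if } z\in2D,\label{eq:submean}\\
\fint_{\partial B(x_j,r)}u_j&\ge\sum_{i\ne j}\log_+\frac{r^2}{|x_i-x_j|^2}-Cr^2 &&\text{if } B(x_j,r)\subset2D.\label{eq:jensen}
\end{align}

The next lemma is due to Thoma \cite{Thoma25}. We include a proof to show that it requires nothing of the droplet.

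\begin{lemma}\label{lem:rho}
For any potential, the density $\rho$ of $\E\xi$ satisfies $\rho\le Ce^{-b\zeta}$.
\end{lemma}

\begin{proof}
The function $\rho e^{b\zeta}$ is a mixture of the functions $\prod_{i\ge2}|z-x_i|^\beta e^{-bU^m(z)}$. It is therefore continuous, subharmonic off $\Sigma$, and $O(|z|^{-\beta})$ at infinity. So it attains its maximum $M$ at some $w\in\Sigma$. Let $N=\xi(B(w,1))$. As in \eqref{eq:submean}, $M=\rho(w)\le C\,\E N$.

If $x_j\in B(w,1)$, then \eqref{eq:jensen} with $4\le r\le5$ and Jensen's inequality give $\int_{B(w,6)}e^{bu_j}\ge c\,4^{bN}$. Summing over these $j$ and using \eqref{eq:swap},
\[
c\,\E[N4^{bN}]\le\pi\,\E\,\xi(B(w,6))\le CM\le C\,\E N .
\]
The function $t4^{bt}$ is convex on $[0,\infty)$, so $\E N\le C$. Hence $M\le C$.
\end{proof}

Outside $D$ we get $\rho(x)\le C(|x|/L)^{-cn}$. Thus $\P(\cG^c)\le e^{-cn}$, and $\E\sum_{x_j\notin D}|z_j|^p\lesssim_p e^{-cn}$ for fixed $p$ and large $n$. Since $W_\infty(\mu_n,\sigma)\le R_0+\max|z_j|$, an event of probability $O(e^{-cn})$ contributes an exponentially small amount to $\E W_\infty^p(\mu_n,\sigma)$. Such events can be discarded in all our upper bounds.

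The following non-degeneracy property is standard for smooth boundaries.

\begin{lemma}\label{lem:quadratic}
If $Q$ is regular, then $\zeta\ge c\,\dd^2$ on $D$.
\end{lemma}

\begin{proof}
Otherwise there is a bounded sequence $y_k\notin S$ with $(Q-\widehat Q)(y_k)=o(d_k^2)$, where $d_k=\dist(y_k,S)=|y_k-a_k|$ and $a_k\in S$. By (b), $d_k\to0$. Along a subsequence, $(y_k-a_k)/d_k$ tends to some $e$, and $d_k^{-2}(Q-\widehat Q)(a_k+d_k\,\cdot)$ converges locally uniformly to a function $f\ge0$ with bounded Hessian. By (a), there is a constant $\kappa>0$ such that $\Delta f=\kappa\one_{\{f>0\}}$ in $\C$ and $\Delta f=\kappa$ in $B(e,1)$.

Nonnegative global solutions of this obstacle problem with bounded Hessian are convex \cite{Caffarelli}. Now $f$ vanishes at $e$ and, by (c), on an open cone. So it vanishes on an open subset of $B(e,1)$, a contradiction.
\end{proof}

For regular $Q$, the set $\{0<\dd\le t\}\cap D$ has area at most $CLt$. The two lemmas and the cone condition therefore give
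\begin{equation}\label{eq:regfacts}
\E\sum_{x_j\in D}\dd(x_j)^p\le L\,(C\sqrt p)^p\quad(p\ge1),\qquad m(B(x,r))\ge c\min(r,L)^2\quad(x\in\Sigma).
\end{equation}

\subsection{The electric potential and field}

For $w\in\C$ let $\jap z_w=2+|z-w|$ and
\[
T_w=\log\Big(e+\sum_j\jap{x_j}_w^{-3}\int\jap z_w^{-3}e^{bu_j(z)}\,dz\Big).
\]
By \eqref{eq:swap} and Lemma \ref{lem:rho}, uniformly in $w$,
\begin{equation}\label{eq:T}
\E\,e^{T_w}\le C .
\end{equation}
By \eqref{eq:submean},
\begin{equation}\label{eq:ubound}
u_j(z)\le C\big(T_w+\log\jap z_w+\log\jap{x_j}_w\big),\qquad z\in2D .
\end{equation}
On $\cG$, this and \eqref{eq:jensen} with $r=2$ give $\xi(B(x_j,1))\le C(T_w+\log\jap{x_j}_w)$. Summing over a grid of squares of side $1/2$,
\begin{equation}\label{eq:count}
\sum_j\jap{x_j}_w^{-3}\le CT_w\qquad\text{on }\cG .
\end{equation}

The next proposition is the key estimate. For the maximum of the potential in the bulk, see \cite{LLZ,Peilen}.

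\begin{proposition}\label{prop:osc}
For any potential there is a constant $A$ with the following property. If $w\in\C$, $R\ge2$ and $m(B(w,R))\ge A$, then on $\cG$
\[
|h_1(z')-h_1(z)|\le C(T_w+\log R),\qquad z,z'\in B(w,R).
\]
Consequently, if $f$ has compact support in $B(w,R)$ and $\Delta f$ is a measure of total variation $\|\Delta f\|$, then on $\cG$
\begin{equation}\label{eq:linstat}
\Big|\int f\,d(\nu*\eta)\Big|\le C(T_w+\log R)\,\|\Delta f\| .
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $w$. Let $\tau\le m$ be a positive measure of mass $A$ carried by $B(w,R)$, and put $g=U^\tau$, $g_1=g*\eta$. Since $\tau$ has bounded density, both $g$ and $g_1$ equal $2A\log\jap z+O_A(\log R)$ on all of $\C$.

The function $h-g$ is upper semicontinuous, subharmonic off $\Sigma$, and tends to $-\infty$ at infinity. It attains its maximum at some $y'\in\Sigma$. Since $\tau\le m$, the smooth function $h_1+g_1$ is superharmonic off the closed unit discs centred at the points. It tends to $+\infty$, so it attains its minimum at some $y$ with $|y-x_j|\le1$ for some $j$. Therefore, for $z,z'\in B(w,R)$,
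\begin{equation}\label{eq:maxmin}
h_1(z')-h_1(z)\le h(y')-h_1(y)-2A\big(\log\jap y+\log\jap{y'}\big)+O_A(\log R).
\end{equation}

For a number $c_j$ that does not depend on $x$,
\[
h(x)=u_j(x)+\log|x-x_j|^2+\zeta(x)+c_j .
\]
As $\zeta(y')=0$, \eqref{eq:ubound} gives $h(y')\le c_j+C(T+\log\jap y+\log\jap{y'})$. On $B(x_j,2)$ the mean of $u_j$ is at least $-C$ by \eqref{eq:jensen}. With \eqref{eq:ubound}, this shows that $\int_{B(x_j,2)}|u_j|\le C(T+\log\jap y)$. As $\zeta\ge0$, we get $h_1(y)\ge c_j-C(T+\log\jap y)$. Hence
\[
h(y')-h_1(y)\le C_1\big(T+\log\jap y+\log\jap{y'}\big),
\]
with $C_1$ independent of $A$. Taking $A=C_1/2$ in \eqref{eq:maxmin} proves the first claim. The second follows from $4\pi\int f\,d(\nu*\eta)=\int(h_1-h_1(w))\Delta f$.
\end{proof}

We now show that a field of size $r$ on a disc of radius $r$ has probability $e^{-cr^4}$. Far enough from the edge, bounds of this strength follow from the local laws of Armstrong and Serfaty \cite{AS}. We need them at every point of the plane.

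\begin{proposition}\label{prop:field}
Let $Q$ be regular and $\delta>0$. For all $w\in\C$ and $r\ge1$, with constants depending also on $\delta$,
\[
\P\Big(\int_{B(w,r)}|E|>\delta r^3\Big)\le Ce^{-cr^4}+Ce^{-cn}.
\]
Moreover, $\int_{B(w,r)}|E|\le2nr$ for every configuration.
\end{proposition}

\begin{proof}
Let $\Psi=r^{-1}\int_{B(w,r)}|E|$ and $T=T_w$. The field of a unit charge has $L^1$ norm at most $r$ on $B(w,r)$. So $\Psi\le2n$, and moving one point changes $\Psi$ by at most $2$. We may assume that $r$ is large in terms of $\delta$.

\emph{Case 1: $\dd(w)\le r^3$.} Put $\theta=T+\log r$ and work on $\cG$. By \eqref{eq:regfacts}, Proposition \ref{prop:osc} applies with $R=2r^3$. Using \eqref{eq:linstat} with a bump function at scale $r$, we get $|\nu|(B(w,3r))\le C(r^2+\theta)$. For $1\le s\le r$ the proposition also gives $|E*\eta*\eta_s|\le C\theta/s$ on $B(w,r)$. By Newton's theorem, $E-E*\eta*\eta_s$ is the convolution of $\nu$ with a kernel bounded by $|z|^{-1}\one_{|z|\le2s}$. Hence
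\[
r\Psi\le Cs(r^2+\theta)+Cr^2\theta/s .
\]
If $\theta\le\epsilon^2r^2$, the choice $s=\epsilon r$ gives $\Psi\le C\epsilon r^2$. Fixing $\epsilon=\epsilon(\delta)$ small, we conclude that on $\cG$,
\[
\Psi\ge\delta r^2/2\quad\Longrightarrow\quad T\ge\lambda:=\epsilon^2r^2/2 .
\]

Let $\phi(t)=\E[T\one_{\cG}\one_{\Psi\ge t}]$, which is bounded by \eqref{eq:T}. By \eqref{eq:swap} and \eqref{eq:count},
\[
\E[e^T\one_{\Psi\ge t}]\le\E\Big[\Big(e+C\sum_j\jap{x_j}_w^{-3}\Big)\one_{\Psi\ge t-2}\Big]\le C\phi(t-2)+Cn\,\P(\cG^c).
\]
Since $T\le e^{-\lambda/2}e^T$ when $T\ge\lambda$, it follows that
\[
\phi(t)\le e^{-\lambda/4}\big(\phi(t-2)+e^{-cn}\big),\qquad t\ge\delta r^2/2 .
\]
Iterating $\lfloor\delta r^2/4\rfloor$ times gives $\phi(\delta r^2)\le Ce^{-cr^4}+Ce^{-cn}$. This suffices because $T\ge1$.

\emph{Case 2: $d:=\dd(w)>r^3$.} By Lemmas \ref{lem:rho} and \ref{lem:quadratic}, outside an event of probability $Ce^{-cd^2}+e^{-cn}$, the event $\cG$ holds and $B(w,d/2)$ contains no point. Then $h$ is harmonic and equal to $h_1$ in $B(w,d/3)$. Proposition \ref{prop:osc} with $R=2d$ gives $|E|\le C(T+\log d)/d$ on $B(w,r)$. So $\Psi>\delta r^2$ forces $T\ge crd\ge cr^4$, and we conclude by \eqref{eq:T}.
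\end{proof}

\subsection{From vector fields to transport plans}

Sodin and Tsirelson related transport distances to vector fields with prescribed divergence \cite{ST10}, and they used a slowly varying random length scale to match the zeros of a Gaussian analytic function with a lattice \cite{ST06}. The next lemma adapts these ideas to the droplet. In this subsection $Q$ is regular.

\begin{lemma}\label{lem:flow}
There is $\delta>0$ with the following property. Let $\alpha\ge m/2$ and $\lambda\ge0$ be finite measures on $\Sigma$. Let $F$ be a vector measure on $\Sigma$ with $\dive F=\lambda-\alpha$ as distributions on $\C$. Suppose that $r:\Sigma\to[1,\infty)$ satisfies
\[
|F|(B(x,s))\le\delta s^3\qquad\text{for } x\in\Sigma,\ s>r(x),
\]
and put $\ell(x)=\inf_{y\in\Sigma}\big(r(y)+|x-y|/10\big)$. Then there is a plan between $\alpha(dx)$ and $\lambda(dy)$ on which $|x-y|\le C\ell(x)$.
\end{lemma}

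\begin{proof}
The function $\ell$ is $\frac1{10}$-Lipschitz and $1\le\ell\le r$. If $\ell>\diam\Sigma$ somewhere, any plan will do, so assume the contrary. Take a maximal family of disjoint discs $B(a,\ell(a)/4)$ with $a\in\Sigma$. The discs $B(a,\ell(a))$ cover $\Sigma$. Each $B_a=B(a,2\ell(a))$ meets a bounded number of the $B_{a'}$, and these have comparable radii.

There are thus smooth functions $\chi_a\ge0$ supported in $B_a$, with $\sum\chi_a=1$ near $\Sigma$ and $|\nabla\chi_a|\le C/\ell(a)$ on $\Sigma$. By \eqref{eq:regfacts} we can arrange that $M_a:=\int\chi_a\,d\alpha\ge c\,\ell(a)^2$. Choosing $y$ with $r(y)+|a-y|/10<2\ell(a)$, we also have
\[
|F|(B_a)\le|F|\big(B(y,22\ell(a))\big)\le C\delta\,\ell(a)^3 .
\]

Define the antisymmetric array $F_{aa'}=\int(\chi_a\nabla\chi_{a'}-\chi_{a'}\nabla\chi_a)\cdot dF$. For $\delta$ small,
\[
\sum_{a'}F_{aa'}=\int\chi_a\,d\lambda-M_a,\qquad\sum_{a'}|F_{aa'}|\le C\delta\,\ell(a)^2\le M_a .
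\]
Let $\alpha_a=\chi_a\alpha/M_a$ and
\[
\alpha'_a=\Big(M_a-\sum_{a'}F_{aa'}^-\Big)\alpha_a+\sum_{a'}F_{aa'}^+\,\alpha_{a'} .
\]
This is a positive measure with the same mass as $\chi_a\lambda$, carried by the discs that meet $B_a$. Since $F^+_{aa'}=F^-_{a'a}$, we have $\sum_a\alpha'_a=\alpha$. Take any plan between $\alpha'_a$ and $\chi_a\lambda$, and sum over $a$.
\end{proof}

Let $m'=\sum_i\frac{N_i}{m(\Sigma_i)}\,m\one_{\Sigma_i}$. If the droplet is connected, then $m'=m$.

\begin{proposition}\label{prop:upper}
There is an event $\cG'$ of probability at least $1-Ce^{-cn}$ such that, for $1\le p\le\log n$,
\[
\E[\one_{\cG'}W_p^p(\xi,m')]\le C^p\big(n\,p^{p/4}+L\,p^{p/2}\big),\qquad\E[\one_{\cG'}W_\infty(\xi,m')]\le C\sqrt{\log n}.
\]
\end{proposition}

\begin{proof}
We fold the field $E$ into the droplet. A Lipschitz boundary has a bi-Lipschitz collar, obtained by moving along a smooth transversal vector field. Reflection in this collar gives a small $\epsilon>0$ and a Lipschitz map $\Pi:\{\dd<3\epsilon L\}\to\Sigma$. This map is the identity on $\Sigma$ and is bi-Lipschitz on $\{0<\dd<3\epsilon L\}$, with constants independent of $n$. In particular $|\Pi(x)-x|\le C\dd(x)$.

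Let $\cG'\subset\cG$ be the event that $\dd(x_j)<\epsilon L$ for all $j$ and that $\theta:=T_0+\log n\le\epsilon'n$, where $\epsilon'$ is a small constant. It has the required probability by Lemmas \ref{lem:rho} and \ref{lem:quadratic} and \eqref{eq:T}. We work on $\cG'$.

Take a smooth $0\le\chi\le1$ supported in $\{\dd<3\epsilon L\}$, equal to $1$ on $\{\dd\le2\epsilon L\}$, with $|\nabla\chi|\le C/L$. Since $h$ is harmonic in $\{\dd>\epsilon L\}$, Proposition \ref{prop:osc} applied to $2D$ gives $|\nabla\chi\cdot E|\le C\theta/n$. Define a vector measure $F_1$ on $\Sigma$ by
\[
\int\varphi\cdot dF_1=\int\chi\,(\varphi\circ\Pi)\cdot(D\Pi\,E)\,dx .
\]
Testing $\dive E=\nu$ against functions $\chi\,(f\circ\Pi)$ gives
\[
\dive F_1=\Pi_*\xi-m+f_0,\qquad f_0=\Pi_*(\nabla\chi\cdot E),\qquad|f_0|\le C\theta/n .
\]
Integrating over $\Sigma_i$, we find $N_i-m(\Sigma_i)=-\int_{\Sigma_i}f_0=O(\theta)$. So $m/2\le m'\le2m$ if $\epsilon'$ is small. Moreover, $f_1=f_0+m'-m$ is bounded by $C\theta/n$ and has mean zero on each $\Sigma_i$.

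The $L^1$ Poincar\'e inequality on each $\Sigma_i$ gives $|\int f_1\phi|\le C(\theta/L)\int_\Sigma|\nabla\phi|$ for all smooth $\phi$. By the Hahn--Banach theorem, $f_1=\dive F_2$ for a field $F_2$ supported on $\Sigma$ with $|F_2|\le C\theta/L$. Thus $F=F_1-F_2$ satisfies $\dive F=\Pi_*\xi-m'$ and
\begin{equation}\label{eq:Fbound}
|F|(B(x,s))\le C\int_{\Pi^{-1}B(x,s)}|E|+Cs^2\theta/L .
\end{equation}

With $\delta$ as in Lemma \ref{lem:flow}, let $r(x)$ be the least $r\ge1$ such that the right side of \eqref{eq:Fbound} is at most $\delta s^3$ for all $s>r$. The set $\Pi^{-1}B(x,s)$ is covered by two deterministic discs of radius $Cs$. Hence $r(x)\le CL$, by the last assertion of Proposition \ref{prop:field}. That proposition at the radii $C2^kt$, together with \eqref{eq:T}, gives
\[
\P(\cG',\ r(x)>t)\le Ce^{-ct^4}+Ce^{-ctL},\qquad1\le t\le CL .
\]
So $\E[\one_{\cG'}r(x)^p]\le(Cp^{1/4})^p$ for $p\le\log n$. By Lemma \ref{lem:flow} and the triangle inequality,
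\begin{equation}\label{eq:Wpbound}
W_p^p(\xi,m')\le C^p\int\ell^p\,dm+C^p\sum_j\dd(x_j)^p .
\end{equation}
The first claim follows from $\ell\le r$ and \eqref{eq:regfacts}.

Likewise, $W_\infty(\xi,m')\le C\max\ell+C\max_j\dd(x_j)$. Since $\ell\ge1$ is $\frac1{10}$-Lipschitz, $\max\ell^p\le C^p\int\ell^p\,dm$. So \eqref{eq:Wpbound} also holds with $W_\infty^p$ on the left. Taking $p=\log n$ gives the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:connected}}

The upper bound follows from Proposition \ref{prop:upper} and \eqref{eq:scale}, using $W_p\le W_\infty$ when $p>\log n$.

For the lower bound we may assume $p\le\log n$ by monotonicity. By \eqref{eq:trivial} we may also assume that $p$ exceeds a large constant. We count first holes and then outlying points. In each case the count $K$ will satisfy
\begin{equation}\label{eq:K}
M\big(\P(K\le k)-\tfrac14\big)\le\Lambda(k+1)\qquad\text{for all real }k\ge0,
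\end{equation}
for some numbers $M\ge8\Lambda$. The choice $k=M/(4\Lambda)-1$ then shows that $K\ge M/(8\Lambda)$ with probability at least $1/2$.

\emph{Holes.} The argument is close to the isotropic averaging of \cite{Thoma24}. Let $t=\epsilon p^{1/4}\ge1$, with $\epsilon$ a small constant. Choose $M\ge cn/t^2$ discs $B_a$ of radius $t$ such that the $4B_a$ are disjoint and contained in $\Sigma$. Let $K$ be the number of empty $B_a$. By Lemma \ref{lem:rho} there is $C_0$ with $\P(\xi(4B_a)>C_0t^2)\le1/4$.

Let $\mathcal E_a$ be the event that $\xi(4B_a)\le C_0t^2$ and at most $k$ of the other discs are empty. It is unaffected by moving a point within $4B_a$. If $x_j\in B_a$, then \eqref{eq:jensen} with $2t<r<3t$ gives $\int_{4B_a\setminus B_a}e^{bu_j}\ge e^{-Ct^2}$. So for $l\ge1$, \eqref{eq:swap} yields
\[
e^{-Ct^2}\,\P(\mathcal E_a,\ \xi(B_a)=l)\le\pi t^2\cdot C_0t^2\,\P(\mathcal E_a,\ \xi(B_a)=l-1).
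\]
Iterating and summing over $l\le C_0t^2$,
\[
\P(K\le k)-\tfrac14\le\P(\mathcal E_a)\le e^{Ct^4}\,\P(\xi(B_a)=0,\ K\le k+1).
\]
Summing over $a$ gives \eqref{eq:K} with $\Lambda=e^{Ct^4}$. For small $\epsilon$ we have $\Lambda\le e^{p/8}\le n^{1/8}$. Each empty disc contributes at least $ct^2(t/2)^p$ to $W_p^p(\xi,m)$. Hence $W_p^p(\xi,m)\ge n(ct)^p$ with probability at least $1/2$. By \eqref{eq:scale}, this gives the first term.

\emph{Outlying points.} Now let $t=\epsilon p^{1/2}\ge1$ and $K=\#\{j:\dd(x_j)\ge t\}$. By the exterior cone condition there are $M\ge cL/t$ points $a\in\partial\Sigma$ and disjoint discs $B_a\subset B(a,Ct)\cap\{\dd\ge t\}$ of radius $t$.

For large $C_0$, the event $\cG\cap\{T_a\le C_0\}$ has probability at least $3/4$. On it, \eqref{eq:linstat} and \eqref{eq:regfacts} show that some $x_j$ lies in $B(a,R)$, where $R$ is a large constant. Consider a disc $B(x_j,Ct)$ containing $B_a$. On this disc $u_j\le C\log(2+t)$ by \eqref{eq:ubound}, and the mean of $u_j$ is at least $-Ct^2$ by \eqref{eq:jensen}. So its mean over $B_a$ is at least $-Ct^2$, and $\int_{B_a}e^{bu_j}\ge e^{-Ct^2}$.

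Apply \eqref{eq:swap} to $f=\one_{K\le k}\one_{B(a,R)}(x_j)\one_{B_a}(z)$ and sum over $j$:
\[
e^{-Ct^2}\big(\P(K\le k)-\tfrac14\big)\le\pi R^2\,\E[\one_{K\le k+1}\,\xi(B_a)].
\]
Summing over $a$ gives \eqref{eq:K} with $\Lambda=e^{Ct^2}\le e^{p/8}$. Hence $W_p^p(\xi,m)\ge Kt^p\ge L(ct)^p$ with probability at least $1/2$. This gives the second term. \qed

\subsection{Proof of Theorem \ref{thm:disconnected}}

The main task is \eqref{eq:filling}. We first show that $h$ has the same average in all the components, up to $O(1)$. We then convert this into a bound on the charges.

Put $Y(x)=1+\int_{B(x,10)}|E|$. By Proposition \ref{prop:field} and the equation $\dive E=\nu$,
\begin{equation}\label{eq:Y}
\sup_x\E\,Y(x)^k\le C_k\quad(k\ge1),\qquad|\nu|(B(x,9))+|\nabla h_1(x)|\le CY(x).
\end{equation}

\subsubsection{First variation of the energy}
For $v\in C_c^\infty(\C,\C)$ let $a(x,y)=\frac{v(x)-v(y)}{x-y}$, with $a(x,x)=0$. A dot denotes the scalar product of $\mathbb R^2$. When every point moves with velocity $v$, the derivative of $-H$ is
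\[
\mathcal L(v)=\Re\iint a\,d\xi\,d\xi-\int v\cdot\nabla V\,d\xi .
\]
Substituting $\xi=m+\nu$ and $\nabla V=\nabla U^m+\nabla\zeta$ gives
\begin{equation}\label{eq:ward}
\mathcal L(v)=\mathcal A(v)+\int v\cdot\nabla h\,dm-\int v\cdot\nabla\zeta\,d\xi,\qquad\mathcal A(v)=\Re\iint a\,d\nu\,d\nu .
\end{equation}
This computation underlies the Ward identities and the transport method of \cite{AHM,BBNY,LS}. The next lemma is a weighted form of the usual bound on $\mathcal A$, as in \cite{LS}.

\begin{lemma}\label{lem:aniso}
With $M_v(x)=\sup_{B(x,4)}|\nabla v|$, we have $|\mathcal A(v)|\le C\int M_vY^2$.
\end{lemma}

\begin{proof}
Let $\kappa=\frac1z*\eta*\eta$. By Newton's theorem, $|\frac1z-\kappa(z)|\le|z|^{-1}\one_{|z|\le2}$. By \eqref{eq:Y}, replacing $\frac1{x-y}$ by $\kappa(x-y)$ in $\mathcal A(v)$ costs at most $C\int M_vY^2$. Since $\kappa$ is odd and $\partial h=\frac1z*\nu$,
\[
\iint(v(x)-v(y))\,\kappa(x-y)\,d\nu\,d\nu=2\int\big((v\nu)*\eta\big)\,\partial h_1 .
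\]
Here $|(v\nu)*\eta-v\,(\nu*\eta)|\le CM_vY$. Finally, $\bar\partial\partial h_1=\pi\,\nu*\eta$, so
\[
2\int v\,(\nu*\eta)\,\partial h_1=-\frac1\pi\int\bar\partial v\,(\partial h_1)^2 .\qedhere
\]
\end{proof}

\subsubsection{Moving a point to another component}
Fix discs $B(c_i,4s)\subset\Sigma_i$, where $c_i/L$ and $s/L$ do not depend on $n$. Put $\gamma_i=\eta_s(\cdot-c_i)$ and $P_i=\int h_s\gamma_i$.

\begin{lemma}\label{lem:transfer}
We have $\E|P_i-P_k|\le C$ for all $i,k$. Moreover, $\P(N_1=l)\le1-c$ for every integer $l$.
\end{lemma}

\begin{proof}
We take a point $w'=x_j\in B(c_2,s)$ and place it at $w\in B(c_1,s)$. By itself this costs an energy of order $\log n$. To cancel that cost, we also push the other points away from $w$ and towards $w'$.

\emph{Step 1: the change of variables.} Let $\varphi=U^{\eta_r-\eta_s}$, where $r$ is a large constant. This function is smooth, radial and supported in $B(0,s)$. It satisfies $|\nabla^l\varphi(z)|\le C_l(r+|z|)^{-l}$ for $l\ge1$. Put
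\[
\psi=\varphi(\cdot-w)-\varphi(\cdot-w'),\qquad v=\frac{\nabla\psi}{4\pi m},\qquad\omega(x)=\jap x_w^{-1}+\jap x_{w'}^{-1},
\]
with $v=0$ off the support of $\psi$. Fix $r$ so that $v$ is $\frac12$-Lipschitz. Then $v(w)=v(w')=0$, and
\begin{equation}\label{eq:vbounds}
|\nabla^lv|\le C\omega^{l+1}\quad(0\le l\le2),\qquad|a(x,y)|\le C\omega(x)\omega(y).
\end{equation}
For the last bound, treat the two summands of $v$ separately. For the first, use the gradient bound if $|x-y|\le\frac12\max(\jap x_w,\jap y_w)$, and the bound on its size otherwise. The second is analogous.

Let $X'=X^{j\to w}$, and let $X''$ be the image of $X'$ under $x\mapsto x+v(x)$. For fixed $w$ and $x_j$, this is a diffeomorphism of the other coordinates, with Jacobian $\mathcal J=\prod_{i\ne j}\det(I+\nabla v(x_i))$. Define
\[
\Theta=H(X)-H(X'')+b^{-1}\log\mathcal J,\qquad\Av f=\sum_j\frac{\gamma_2}m(x_j)\int\gamma_1(w)f(j,w)\,dw .
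\]
Since $\gamma_i\le C/n$, we have $Z:=\Av1\le C$. The move increases $N_1$ by one. Changing variables and exchanging $w$ with $x_j$, we therefore get
\begin{equation}\label{eq:cov}
\E\big[\one_{N_1=l}\Av e^{b\Theta}\big]=\E\Big[\one_{N_1=l+1}\sum_j\gamma_1(x_j)\Big]\int\frac{\gamma_2}m\le C\,\P(N_1=l+1).
\end{equation}
Summing over $l$ and using $t\le e^t$, we obtain $\E(\Av\Theta)^+\le C$.

\emph{Step 2: admissible errors.} Set
\[
G(w,w')=\int\omega^{5/2}Y^2\,dx+\iint\frac{\omega(x)^3\omega(y)}{(1+|x-y|)^2}\,Y(x)Y(y)\,dx\,dy\ \ge c .
\]
Both weights have bounded integrals. By \eqref{eq:Y}, all moments of $G$ are bounded for deterministic $w,w'$. Also, $G$ changes by a bounded factor when $w'$ moves by at most $1$. Hence
\begin{equation}\label{eq:G}
\E\Av G^2\le\frac Cn\int\gamma_1(w)\int_D\E\big[Y(z)G(w,z)^2\big]\,dz\,dw\le C .
\end{equation}
We write $\simeq$ for equality up to $O(G^2)$. We will use that $\int\omega^3d\xi\le CG$, and that
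\begin{equation}\label{eq:replace}
\int f\,d\nu=-\int\nabla f\cdot E\simeq0\qquad\text{whenever }|\nabla f|\le C\omega^{5/2}.
\end{equation}
For example, since $|\nabla m|\le C/L$ on the support of $v$,
\[
\log\mathcal J\simeq\int\dive v\,d\xi\simeq\int\dive v\,dm=-\int v\cdot\nabla m\simeq0 .
\]

\emph{Step 3: expansion of the energy.} We have $H(X)-H(X')=u_j(w)$ and
\[
H(X')-H(X'')=\sum_{i\ne k}\log|1+a(x'_i,x'_k)|-\sum_i\big(V(x'_i+v(x'_i))-V(x'_i)\big).
\]
Expand to second order; the remainder is $O(G^2)$ by \eqref{eq:vbounds}. Then pass from $X'$ back to $X$ in the resulting sums. Since $|a(x,w)|+|a(x,w')|\le C\omega(x)^2$, the quadratic terms change by $O(G)$. We obtain
\begin{equation}\label{eq:expansion}
\Theta\simeq u_j(w)+\mathcal L(v)+\sum_{i\ne j}f_1(x_i)+\mathcal R,
\end{equation}
where
\[
f_1=v\cdot\nabla U^{\delta_w-\delta_{w'}},\qquad\mathcal R=-\frac12\Re\iint a^2\,d\xi\,d\xi-\int V_2\,d\xi,\qquad V_2=\Re(v^2\partial^2V)+\pi m|v|^2 .
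\]
As $\varphi$ is smooth and radial, $f_1$ extends smoothly to $w$ and $w'$, with $|f_1|\le C$ and $|\nabla f_1|\le C\omega^3$. Since $\varphi(0)=2\log(r/s)$,
\begin{equation}\label{eq:term1}
\sum_{i\ne j}f_1(x_i)\simeq\int f_1\,dm=\psi(w')-\psi(w)\simeq4\log L .
\end{equation}
By \eqref{eq:ward} and integration by parts,
\begin{equation}\label{eq:term2}
\mathcal L(v)=\mathcal A(v)+h_s(w)-h_r(w)-h_s(w')+h_r(w').
\end{equation}
The function $h^{(j)}=h-\log|\cdot-w'|^2$ has Laplacian at least $-C$, so $h^{(j)}(w')\le h_r(w')+C$. Therefore
\begin{equation}\label{eq:term3}
u_j(w)=h^{(j)}(w)-h^{(j)}(w')\ge h(w)-h_r(w')-2\log L-C .
\end{equation}

\emph{Step 4: the quadratic term.} We claim that $\mathcal R\simeq-2\log L$. With $f_2(x)=-\Re\int a(x,y)^2\,dm(y)-V_2(x)$,
\begin{equation}\label{eq:R}
\mathcal R=-\frac12\Re\iint a^2\,d\nu\,d\nu+\int f_2\,d\nu+\frac12\int(f_2-V_2)\,dm .
\end{equation}

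In the first term, split $a^2$ smoothly into a part supported in $|x-y|\le2$ and a part supported in $|x-y|\ge1$. The former contributes $O(\int\omega^4Y^2)$. By \eqref{eq:vbounds}, the mixed derivative $\nabla_x\nabla_y$ of the latter is at most
\[
C\,\omega(x)\omega(y)\big(\omega(x)+\omega(y)\big)^2(1+|x-y|)^{-2}.
\]
Using $\nu=\dive E$ in both variables, we see that the first term is $O(G)$.

For the other two terms let $\mathcal Bg(x)=\mathrm{p.v.}\int g(y)(x-y)^{-2}dy=-\partial^2U^g(x)$. In the interior of $\Sigma$ we have $\mathcal Bm=-\partial^2V$. Since $mv=\bar\partial\psi/2\pi$, we also have $\mathcal B(mv)=-\frac12\partial\psi=-\pi m\bar v$. Expanding the square in $a^2$ gives
\[
f_2=-3\pi m|v|^2-\Re\mathcal B(mv^2).
\]
The function $mv^2$ is a sum of two functions $g$ with $|\nabla^lg|\le C\jap x^{-2-l}$ for $l\le2$, the bracket being centred at $w$ or $w'$. Split $g$ with a cutoff adapted to $B(x,\jap x/2)$. The near part contributes $O(\jap x^{-3})$ to $\nabla\mathcal Bg(x)$. The far part contributes at most
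\[
C\int_{|x-y|>\jap x/4}\frac{|g(y)|}{|x-y|^3}\,dy\le C\jap x^{-3}\log\jap x .
\]
So \eqref{eq:replace} applies to the second term of \eqref{eq:R}.

Finally, the symmetry of $\mathcal B$ gives $\int\mathcal B(mv^2)\,dm=-\int v^2\partial^2V\,dm$. Since $|\nabla\varphi(z)|=2/|z|+O(|z|/s^2)$ for $r\le|z|\le s$,
\[
\frac12\int(f_2-V_2)\,dm=-2\pi\int m^2|v|^2=-\frac1{4\pi}\int|\nabla\varphi|^2=-2\log L+O(1).
\]
This proves the claim. The logarithms in \eqref{eq:expansion}--\eqref{eq:term3} now cancel, and we are left with
\begin{equation}\label{eq:Theta}
\Theta\ge h_s(w)-h_s(w')+\big(h(w)-h_r(w)\big)+\mathcal A(v)-CG^2 .
\end{equation}

\emph{Step 5: averaging.} The function $h-h_r$ is the convolution of $\nu$ with an integrable kernel. So $\E\Av|h(w)-h_r(w)|\le C$ by Lemma \ref{lem:rho}.

Next, $\Av(h_s(w)-h_s(w'))=\int\phi\,d\xi$, where $\phi=(P_1-h_s)\gamma_2/m$, and $\int\phi\,dm=P_1-P_2$. Let $\overline Y=n^{-1}\int_{2D}Y$. Then $|\nabla h_s|\le C\overline Y$ on $D$, so $|\nabla\phi|\le C\overline Y/n$ and $|\int\phi\,d\nu|\le C\overline Y^2$. This has bounded expectation. In the same way, $Z=1+O(\overline Y/L)$.

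By linearity, $\Av\mathcal A(v)=\mathcal A(v^*)$, where
\[
v^*=\frac{\nabla\psi^*}{4\pi m},\qquad\psi^*=\varphi*\Big(Z\gamma_1-\frac{\gamma_2}m\,\xi\Big).
\]
The function $\psi^*$ is supported in $B(c_1,2s)\cup B(c_2,2s)$. The derivatives of $\Delta\psi^*$ of order at most $2$ are bounded by $Cn^{-1}(1+\xi(B(x,r)))$. Hence $\E\|\Delta\psi^*\|_{H^2}^2\le C/n$. The derivatives of $1/m$ are $O(1/L)$ on this support. So the Sobolev embedding, Plancherel's theorem and the inequality $\|\nabla\psi^*\|_2\le CL\|\nabla^2\psi^*\|_2$ give
\[
\|M_{v^*}\|_2\le C\|\nabla v^*\|_{H^2}\le C\|\Delta\psi^*\|_{H^2}.
\]
As $\E\int_{2D}Y^4\le Cn$, Lemma \ref{lem:aniso} and Cauchy--Schwarz yield $\E|\mathcal A(v^*)|\le C$.

Together with \eqref{eq:G} and \eqref{eq:Theta}, these estimates give
\[
\Av\Theta\ge P_1-P_2-\mathcal N,\qquad\mathcal N\ge0,\quad\E\mathcal N\le C .
\]
By Step 1, $\E(P_1-P_2)^+\le C$. The same holds for every ordered pair of components, which proves the first assertion.

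It now follows that $\Av\Theta\ge-C$ and $Z\ge1/2$ with probability at least $3/4$. On this event $\Av e^{b\Theta}\ge c$ by Jensen's inequality. So \eqref{eq:cov} gives $\P(N_1=l+1)\ge c\,(\P(N_1=l)-\frac14)$, which implies the second assertion.
\end{proof}

\subsubsection{End of the proof}
Let $\Gamma$ be the bounded continuous function that is harmonic off $\Sigma$, equals $1$ on $\Sigma_1$, and vanishes on the other components. It is $C/L$-Lipschitz. Its Laplacian is a measure of total mass zero on $\partial\Sigma$, with a smooth density $g$. Thus the numbers $\alpha_i=\int_{\partial\Sigma_i}g$, which do not depend on $n$, add up to zero. By Liouville's theorem, $4\pi\Gamma=U^{\Delta\Gamma}+\text{const}$. Hence
\begin{equation}\label{eq:charge}
N_1-m(\Sigma_1)=\int\Gamma\,d\nu+O(\mathcal D)=\frac1{4\pi}\int_{\partial\Sigma}hg+O(\mathcal D),\qquad\mathcal D=\frac1L\sum_j\dd(x_j).
\end{equation}
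By \eqref{eq:regfacts} and the bound outside $D$, we have $\E\mathcal D\le C$.

In each $\Sigma_i$, solve the Neumann problem $\Delta\psi=\alpha_i\,\gamma_i*\eta_s$ with outer normal derivative $g$. Put $v=\nabla\psi/m$ on $\Sigma$. Then
\begin{equation}\label{eq:green}
\int v\cdot\nabla h\,dm=\int_{\partial\Sigma}hg-\sum_i\alpha_iP_i .
\end{equation}
By scaling, $v(x)=L^{-1}v^0(x/L)$ for a fixed smooth field $v^0$ on $S$. Extend $v^0$ smoothly, with compact support in $B(0,R_0)$. Then $|v|\le C/L$ and $|\nabla v|\le C/n$.

The change of variables $x_i\mapsto x_i\pm v(x_i)$, applied to all the points, has Jacobian $e^{O(1)}$ and changes $-H$ by $\pm\mathcal L(v)+O(1)$. So $\E e^{\pm b\mathcal L(v)}\le C$. Lemma \ref{lem:aniso} gives $\E|\mathcal A(v)|\le C$. Also $|\int v\cdot\nabla\zeta\,d\xi|\le C\mathcal D$, because $|\nabla\zeta|\le C\dd$ on $D$. By \eqref{eq:ward}, the left side of \eqref{eq:green} is bounded in $L^1(\P)$. So is $\sum\alpha_iP_i=\sum\alpha_i(P_i-P_1)$, by Lemma \ref{lem:transfer}. With \eqref{eq:charge}, this proves \eqref{eq:filling}.

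Clearly $W_p^p(m',m)\lesssim_pL^p\sum_i|N_i-m(\Sigma_i)|$. Hence Proposition \ref{prop:upper} and \eqref{eq:scale} give $\E W_p^p(\mu_n,\sigma)\lesssim_pn^{-p/2}+n^{-1}$.

Conversely, any plan between $\mu_n$ and $\sigma$ moves a mass $|N_1/n-\sigma(S_1)|$ over at least half the distance from $S_1$ to $S\setminus S_1$. By Lemma \ref{lem:transfer}, this mass is at least $1/(2n)$ with probability at least $c$. So $\E W_p\gtrsim n^{-1/p}$, and \eqref{eq:trivial} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Here $Q$ is any potential. For the upper bounds we work on $\cG$.

\emph{The case $p\ge2$.} Jalowy \cite{Jalowy} bounded $W_1$ by the square root of the supremum of the smoothed potential. Semiconcavity allows the same for $W_2$. Apply \eqref{eq:dual} to $\xi*\eta$ and $m*\eta$, with $K=\overline{2D}$ and $\phi(0)=0$. Then $\psi\le-\phi$ on $K$ and $\Delta\phi\le4$. On $3D$ we have $|\nabla\phi|\le CL$ and $|\phi|\le Cn$.

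Let $\chi\ge0$ be a cutoff at scale $L$, equal to $1$ on $K$ and supported in $3D$. The measure $\Delta(\chi\phi)$ is bounded above by $C\one_{3D}$ and has total mass zero, so $\|\Delta(\chi\phi)\|\le Cn$. By \eqref{eq:linstat},
\[
W_2^2(\xi*\eta,m*\eta)\le\int\chi\phi\,d(\nu*\eta)\le Cn(T_0+\log n).
\]
Convolution with $\eta$ moves mass by at most $1$. So \eqref{eq:scale} and \eqref{eq:T} give $\E W_2^2(\mu_n,\sigma)\lesssim n^{-1}\log n$. For $p>2$, use that $W_p^p\le(2R_0)^{p-2}W_2^2$ on $\cG$.

\emph{The case $p<2$.} We use a smooth version of the usual multiscale coupling; see \cite{FG}. Let $k_0$ be the largest integer with $2^{k_0}\le L$. For $1\le k\le k_0$ put
\[
\nu_k=\nu*\eta*\eta_2*\eta_4*\dots*\eta_{2^k}.
\]
If $m(B(w,2^{k+1}))\ge A$, then $|\nu_k(w)|\le C4^{-k}(T_w+k)$ by \eqref{eq:linstat}. Otherwise $\nu_k(w)\ge-CA4^{-k}$, because $\xi\ge0$. The negative part $\nu_k^-$ is supported in $2D$, so
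\[
\E\big[\one_\cG\|\nu_k^-\|_1\big]\le Cn\,k\,4^{-k}.
\]

Let the masses of $\xi$ and $m$ make successive random steps with laws $\eta*\eta_2,\ \eta_4,\ \dots,\ \eta_{2^{k_0}}$. After each step, pair off and remove the common part of the two remaining measures. By induction, what remains after step $k$ is $\nu_k^+$ and $\nu_k^-$. Masses paired at step $k$ started at distance at most $2^{k+2}$. After the last step, pair the rest arbitrarily; the starting points are within $\diam D\le C2^{k_0}$. This plan shows that
\[
W_p^p(\xi,m)\le Cn+C\sum_{k=1}^{k_0}2^{kp}\,\|\nu_k^-\|_1 .
\]
Since $\sum_kk\,2^{k(p-2)}<\infty$, we get $\E[\one_\cG W_p^p(\xi,m)]\lesssim_pn$, as required.

\emph{The example.} Let $\chi\ge0$ be smooth and radial, with $\chi=1$ for $|z|\le3/2$ and for $|z|\ge4$, and $\chi=0$ for $2\le|z|\le3$. Put
\[
Q=\chi\,|z|^2+(1-\chi)\big(1+\log|z|^2\big).
\]
Then $Q\ge1+\log|z|^2$, so $\sigma$ is the uniform measure on the unit disc.

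Take $\beta=2$. By the radial form of Kostlan's theorem \cite[Theorem 4.7.1]{HKPV}, the set of moduli $\{|z_j|\}$ has the law of $\{R_1,\dots,R_n\}$, where the $R_l$ are independent and $R_l$ has density proportional to $r^{2(n-l)+1}e^{-nQ(r)}$. For $1\le l\le\frac1{10}\log n$, Stirling's formula gives
\[
\int_0^{3/2}r^{2(n-l)+1}e^{-nQ}\,dr\le\frac{(n-l)!}{2n^{n-l+1}}\le\frac{Ce^{-n}}{\sqrt n},\qquad\int_2^3r^{2(n-l)+1}e^{-nQ}\,dr\ge9^{-l}e^{-n}.
\]
So $\P(R_l\le3/2)\le Cn^{-1/4}$ for these $l$. With probability tending to $1$, at least $\lfloor\frac1{10}\log n\rfloor$ eigenvalues are therefore at distance more than $1/2$ from $S$. On that event $W_p^p(\mu_n,\sigma)\gtrsim_pn^{-1}\log n$. \qed

\end{document}
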